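# The quartic law for the critical Ising model with a Curie–Weiss perturbation above four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia, Jiang and Newman described the possible subsequential limits of the magnetization in the critical Ising model with a critical Curie–Weiss perturbation. We prove that for every $d\ge5$ the whole sequence converges, and that the limit density is proportional to $e^{-cx^4}$. The Kolmogorov distance to the limit has exact order $n^{-(d-4)/2}$. We also find its exact order uniformly in $\beta\le\beta_c$. The main new tool is a lower bound of order $\chi^{-3/2}$ on the first Lee–Yang zero of an Ising ferromagnet with susceptibility $\chi$.

## 1. Setting and results

Consider an Ising model on a finite graph $(V,E)$ with $N=|V|$ vertices and couplings $J_e\ge0$. Put $Y=\sum_x\sigma_x$. Let $\langle\cdot\rangle_h$ be the expectation for the weight $\exp(\sum_{xy\in E}J_{xy}\sigma_x\sigma_y+hY)$, and write $\langle\cdot\rangle=\langle\cdot\rangle_0$. Define
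$$\lambda=\langle Y^2\rangle,\qquad \bar\chi=\frac{\lambda}{N},\qquad \chi=\max_x\langle\sigma_xY\rangle,\qquad \Pi=\max_x\prod_{e\ni x}(1+\tanh J_e).$$
Then $1\le\bar\chi\le\chi$. By the Lee–Yang theorem [LY], the zeros of $Z(h)=\langle e^{hY}\rangle$ are $\pm i\alpha_j$, with $0<\alpha_1\le\alpha_2\le\cdots$. We write $u_k$ for cumulants.

Let $X$ have the law of $Y$ tilted by $e^{Y^2/(2\lambda)}$. Let $\zeta$ have density $p(x)\propto e^{-x^4}$, and put $\mu=\mathbb E\zeta^2=\Gamma(3/4)/\Gamma(1/4)$. The *quartic law* is the law of $\zeta/\sqrt\mu$. Set
$$\Delta=\sup_x\Big|\mathbb P\big(X/\sqrt{\mathbb EX^2}\le x\big)-\mathbb P\big(\zeta/\sqrt\mu\le x\big)\Big|.$$
A subscript $n$ refers to the nearest-neighbour model on $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$ with $J\equiv\beta$ and free boundary conditions. In that case $\Pi\le4^d$.

### Previous results

This account and the references are from memory.

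* At $\beta=0$, convergence to the quartic law is classical [SG, EN]. The bound $\Delta=O(N^{-1/2})$ is proved in [CS, EL].
* Camia, Jiang and Newman [CJN1] treat $\beta<\beta_c$, and also $\beta=\beta_c$ for $d\ge4$. They show that every subsequential limit has, up to scaling, a density
$$Ke^{-\kappa_1x^4}\prod_j(1+x^2/a_j^2)e^{-x^2/a_j^2},\qquad a_j=\lim_k\alpha_{j,n_k}\big(-u_4(Y_{n_k})/24\big)^{1/4}.\tag{1}$$
They identify the limit only for small $\beta$. At $\beta_c$ they mention a mixture of two Gaussians as a candidate.
* Jiang and Newman [JN], building on [CJN2, O], later proved that $\lim_n\alpha_{1,n}$ exists and is positive for every $\beta<\beta_c$. With [CJN1], this gives the quartic law at each fixed $\beta<\beta_c$.

For $d\ge4$ and $\beta=\beta_c$, I know of no earlier result that proves convergence or identifies a subsequential limit.

### New results

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

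**Theorem 1.** Let $d\ge5$ and $\rho=n^{-2}+\beta_c-\beta$. Uniformly in $\beta\in[0,\beta_c]$ and $n\ge n_0(d)$,
$$\Delta_n\asymp\frac{n^{-d/2}}{\rho},\qquad \alpha_{1,n}\asymp\rho^{3/2},\qquad |u_{2k}(Y_n)|\asymp n^d\rho^{-(3k-2)}\quad(k\ge1).$$
The constants depend only on $d$, and on $k$ in the last estimate. In particular, **at $\beta=\beta_c$ the full sequence $X_n/\sqrt{\mathbb EX_n^2}$ converges to the quartic law, and $\Delta_n\asymp n^{-(d-4)/2}$.**

At $\beta_c$ this gives $\alpha_{1,n}|u_4(Y_n)|^{1/4}\asymp n^{(d-4)/4}\to\infty$. So the product in (1) is empty, $\kappa_1=1$, and the Gaussian mixture is ruled out. Letting $n\to\infty$ at fixed $\beta$ also locates the Yang–Lee edge: $\lim_n\alpha_{1,n}\asymp(\beta_c-\beta)^{3/2}$.

The key step holds on every graph.

**Theorem 2.** For every finite Ising ferromagnet,
$$\alpha_1\ge\tfrac13\,\Pi^{-1/2}\chi^{-3/2}.$$

By Theorem 1, the exponent $3/2$ is optimal.

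**Theorem 3.**

(a) For every finite Ising ferromagnet, $\Delta\le C\,\Pi\,\chi^3\bar\chi^{-3/2}N^{-1/2}$, where $C$ is an absolute constant.

(b) For every $d\ge1$ and fixed $\beta<\beta_c$, $\Delta_n\asymp n^{-d/2}$ as $n\to\infty$.

(c) For $d=4$ there are constants $A,C$ such that, for all $n\ge2$ and $\beta\le\beta_c$,
$$\Delta_n\le \frac{C(\log n)^A}{1+n^2(\beta_c-\beta)}.$$

Among the cases covered by the main theorem of [CJN1], the only one not settled here is $d=4$, $\beta=\beta_c$. Part (c) gives the quartic law in $d=4$ when $\beta_c-\beta_n\gg n^{-2}(\log n)^A$.

## 2. Quoted results

We use the Griffiths inequalities freely. The next three inequalities hold for all finite Ising ferromagnets.

**(F1)** (Shlosman [S].) At zero field, the joint cumulants satisfy $(-1)^{k-1}u_{2k}(\sigma_{x_1},\dots,\sigma_{x_{2k}})\ge0$. The vertices need not be distinct. The case $k=2$ is the Lebowitz inequality.

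**(F2)** (Ding–Song–Sun [DSS].) In any real, site-dependent external field, the covariance of $\sigma_x$ and $\sigma_y$ is at most the zero-field correlation $\langle\sigma_x\sigma_y\rangle$.

**(F3)** (A form of the Lebowitz inequality.) Writing $G_{xy}=\langle\sigma_x\sigma_y\rangle$, we have $\partial G_{xy}/\partial J_{uv}\le G_{xu}G_{vy}+G_{xv}G_{uy}$.

Now let $G(x)=\langle\sigma_0\sigma_x\rangle$ be the infinite-volume two-point function on $\mathbb Z^d$ at $\beta\le\beta_c$. Put $\Sigma_L=\sum_{x\in\Lambda_L}G(x)$, and let $\|\cdot\|$ be the supremum norm.

**(F4)** (Messager–Miracle-Solé [MM].) $G(y)\le G(x)$ whenever $\|y\|\ge d\|x\|$.

**(F5)** (Sliding-scale infrared bound [ADC, Theorem 5.6].) For $d\ge3$, $\beta\in[\beta_c/2,\beta_c]$ and $1\le\ell\le L$, we have $\Sigma_L/L^2\le C\,\Sigma_\ell/\ell^2$.

**(F6)** For $\beta<\beta_c$, $\Sigma_\infty$ is finite [ABF]. For $d\ge5$, $\Sigma_\infty\le C(\beta_c-\beta)^{-1}$ [A]. For $d=4$, the same bound holds with an extra factor $\log(e+(\beta_c-\beta)^{-1})$ [AG].

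**(F7)** (Duminil-Copin–Panis [DP].) For $d\ge5$, $\beta=\beta_c$ and $x\ne0$, we have $G(x)\ge c\|x\|^{2-d}$.

**(F8)** (Aizenman–Fernández [AF].) For $d\ge4$, the infinite-volume magnetization at $\beta_c$ in a field $h>0$ is at most $Ch^{1/3}\log^a(e+1/h)$. Here $a=0$ for $d\ge5$, and $a$ is a finite constant for $d=4$.

## 3. The Lee–Yang gap: proof of Theorem 2

We bound the magnetization in an imaginary field by deleting edges one at a time. The induction over subgraphs is in the spirit of Heilmann and Lieb [HL]. The resulting inequality (4) is an imaginary-field relative of the mean-field inequality of [ABF].

For $H\subseteq E$, consider the model on $V$ that keeps only the couplings in $H$. Let $t_*=\min_H\alpha_1(H)$. Taking $H=\varnothing$ shows that $t_*\le\pi/2$. All expectations $\langle\cdot\rangle_{H,h}$ are analytic in the disc $|h|<t_*$. For $0\le t<t_*$, define
$$m_x^H=-i\langle\sigma_x\rangle_{H,it},\qquad K^H_{xy}=\langle\sigma_x\sigma_y\rangle_{H,it},$$
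$$G^H_{xy}=\langle\sigma_x\sigma_y\rangle_{H,0},\qquad \chi^H_x=\langle\sigma_xY\rangle_{H,0}.$$

**Step 1: signs.** Expand the magnetization and the covariance at $h=0$. Odd cumulants vanish, so
$$m^H_x=\sum_{k\ge1}\frac{(-1)^{k-1}t^{2k-1}}{(2k-1)!}\,u^H_{2k}(\sigma_x,Y,\dots,Y),$$
$$K^H_{xy}+m^H_xm^H_y=\sum_{k\ge0}\frac{(-1)^kt^{2k}}{(2k)!}\,u^H_{2k+2}(\sigma_x,\sigma_y,Y,\dots,Y).$$
By (F1) and multilinearity, every term is nonnegative. Hence $m^H_x$ and $K^H_{xy}$ are real. With $M=M(t)=\max_{H,x}m_x^H$, we obtain
$$0\le m_x^H\le M,\qquad G^H_{xy}-K^H_{xy}\le m_x^Hm_y^H\le M^2.\tag{2}$$

**Step 2: induction.** Fix $t$ and set
$$s=\tan t+(\Pi-1)M^3,\qquad A^H_x=\frac{\Pi}{\prod_{e\in H,\ e\ni x}(1+\tanh J_e)}\ge1.$$
We claim that, for all $H$ and $x$,
$$m_x^H-s\chi_x^H\le-(A_x^H-1)M^3.\tag{3}$$

We use induction on $|H|$. If $x$ is isolated in $H$, then $m^H_x=\tan t$, $\chi_x^H=1$ and $A_x^H=\Pi$, so (3) is an equality. This covers $H=\varnothing$.

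Otherwise choose an edge $xy\in H$. Put $\tau=\tanh J_{xy}$, and let primes refer to $H\setminus\{xy\}$. Since $e^{J_{xy}\sigma_x\sigma_y}$ is proportional to $1+\tau\sigma_x\sigma_y$,
$$(1+\tau K'_{xy})\,m^H_x=m'_x+\tau m'_y,\qquad (1+\tau G'_{xy})\,\chi^H_x=\chi'_x+\tau\chi'_y.$$
Therefore
$$(1+\tau G'_{xy})(m^H_x-s\chi^H_x)=(m'_x-s\chi'_x)+\tau(m'_y-s\chi'_y)+\tau m^H_x(G'_{xy}-K'_{xy}).$$
By induction, the first term on the right is at most $-((1+\tau)A_x^H-1)M^3$ and the second is at most $0$. By (2), the third is at most $\tau M^3$. Their sum is therefore at most
$$-(1+\tau)(A_x^H-1)M^3\le0.$$
Dividing by $1+\tau G'_{xy}\in[1,1+\tau]$ proves (3).

**Step 3: continuity.** By Griffiths' inequality, $\chi_x^H\le\chi$. So (3) gives $M\le s\chi$, and hence
$$M(t)\le\chi\big(\tan t+\Pi M(t)^3\big),\qquad 0\le t<t_*.\tag{4}$$
The function $M$ is continuous, and $M(0)=0$. For a subgraph $H$ with $\alpha_1(H)=t_*$,
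$$\sum_xm_x^H=-\frac{d}{dt}\log Z_H(it)\longrightarrow+\infty\qquad\text{as }t\uparrow t_*.$$
Thus $M(t)=(3\Pi\chi)^{-1/2}$ for some $t<t_*$. At this $t$, inequality (4) gives
$$\tan t\ge w:=\frac{2}{3\sqrt3}\,\Pi^{-1/2}\chi^{-3/2}.$$
Since $w^2\le4/27$, we conclude that
$$\alpha_1\ge t_*>\arctan w\ge w(1-w^2/3)\ge\tfrac13\Pi^{-1/2}\chi^{-3/2}.\qquad\blacksquare$$

## 4. From the zeros to a two-sided Berry–Esseen bound

The function $Z$ is even and of exponential type, so Hadamard's theorem gives $Z(h)=\prod_j(1+h^2/\alpha_j^2)$. Put $S_k=\sum_j\alpha_j^{-2k}$. As in Newman [N],
$$u_{2k}(Y)=(-1)^{k-1}\frac{(2k)!}{k}S_k.\tag{5}$$
Define
$$Q=-\frac{u_4(Y)}{24}=\frac{S_2}{2},\qquad \varepsilon=\frac1{\alpha_1^2\sqrt Q},\qquad v=\frac{\sqrt Q}{\lambda}.$$
Since $\lambda=2S_1\ge2\alpha_1^2S_2$, we have $v\le\varepsilon/4$.

**Proposition 4.** There are absolute constants $c,C>0$ such that
$$cv-C\varepsilon^{3/2}\le\Delta\le C\varepsilon.$$

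**Proof.** By enlarging $C$, we may assume that $\varepsilon$ is smaller than any fixed absolute constant. In particular, we assume $\varepsilon\le1/2$.

**Step 1: the Gaussian transform.** This step follows [EN, CJN1]. Let $\mathcal N$ be an independent standard normal variable, and put
$$\tilde X=Q^{1/4}X/\lambda,\qquad T=\tilde X+\sqrt v\,\mathcal N.$$
The density of $X+\sqrt\lambda\,\mathcal N$ at $w$ is proportional to $e^{-w^2/(2\lambda)}Z(w/\lambda)$. So the density $f_T$ of $T$ is proportional to
$$P(x)=\prod_j(1+b_jx^2)e^{-b_jx^2},\qquad b_j=\frac1{\alpha_j^2\sqrt Q}.$$
Note that $b_j\le\varepsilon$ and $\sum_jb_j^2=2$.

Put $\theta=\frac13\sum_jb_j^3\le\frac23\varepsilon$. The Taylor bounds for $\log(1+y)$, valid for all $y\ge0$, give for real $x$
$$P(x)=e^{-x^4+R(x)},\qquad R(x)\ge0,\qquad 0\le\theta x^6-R(x)\le\tfrac12\varepsilon^2x^8.\tag{6}$$

**Step 2: bounds in the complex plane.** For $w\in\mathbb C$,
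$$|(1+w)e^{-w}|^2=(1+2\operatorname{Re}w+|w|^2)e^{-2\operatorname{Re}w}\le e^{|w|^2}.$$
Hence $|P(z)|\le e^{|z|^4}$ for all $z$.

Next let $z=x+iy$ with $|y|\le|x|/4$, and put $w=b_jz^2$. Then $r=\operatorname{Re}w=b_j(x^2-y^2)$ is nonnegative, and $|w|^2\le(17/15)^2r^2\le\frac32r^2$. Comparing coefficients shows that
$$(1+2r+\tfrac32r^2)(1+r^2/3)\le e^{2r}.$$
So $|(1+w)e^{-w}|^2\le(1+r^2/3)^{-1}$. Since $4b_j^2\le1$, concavity gives $\log(1+b_j^2u/3)\ge4b_j^2\log(1+u/12)$ for $u\ge0$. Taking $u=(x^2-y^2)^2$ and multiplying over $j$, we get
$$|P(x+iy)|\le(1+u/12)^{-4}\le C(1+|x|)^{-16}\qquad(|y|\le|x|/4).\tag{7}$$

Together, these two bounds on $P$ imply
$$\int_{\mathbb R}|P(x+iy)|\,dx\le C+8|y|e^{289y^4}\le Ce^{300y^4}.$$
Also $\int P\ge\int e^{-x^4}dx$, by (6). The decay in (7) allows us to shift the contour in the Fourier integral. For every $y\ge0$ this gives
$$|\mathbb Ee^{isT}|\le Ce^{-|s|y+300y^4}.$$
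Choosing $y=(|s|/600)^{1/3}$ yields $|\mathbb Ee^{isT}|\le Ce^{-2c_1|s|^{4/3}}$, with $c_1>0$ absolute.

The characteristic function of $\tilde X$ is $\varphi(s)=e^{vs^2/2}\,\mathbb Ee^{isT}$. Since $v\le\varepsilon/4$,
$$|\varphi(s)|\le Ce^{-c_1|s|^{4/3}}\qquad\text{for }|s|\le L:=(8c_1/\varepsilon)^{3/2}.\tag{8}$$

**Step 3: expansion of the density.** By (6) and the inequality $0\le e^R-1-R\le R^2e^R/2$,
$$|P(x)-e^{-x^4}(1+\theta x^6)|\le\varepsilon^2(x^8+x^{12})P(x).$$
Put $q(x)=(x^6-\mathbb E\zeta^6)p(x)$. Using (7) and normalizing, we obtain
$$f_T=p+\theta q+\eta,\qquad \int\eta=0,\qquad \int(1+x^2)|\eta(x)|\,dx\le C\varepsilon^2.\tag{9}$$

**Step 4: removing the Gaussian.** Let $g=p+\theta q-\frac v2p''$. Its Fourier transform is $\hat g=(1+vs^2/2)\hat p+\theta\hat q$. By (9),
$$\varphi-\hat g=\big(e^{vs^2/2}-1-\tfrac{vs^2}2\big)\hat p+\theta\big(e^{vs^2/2}-1\big)\hat q+e^{vs^2/2}\hat\eta.$$
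Here $\hat p$ and $\hat q$ are fixed Schwartz functions, and $|\hat\eta(s)|\le C\varepsilon^2\min(1,|s|)$. Therefore
$$|\varphi(s)-\hat g(s)|\le C\varepsilon^2\min(1,|s|)\qquad\text{for }|s|\le\varepsilon^{-1/2}.$$
For $\varepsilon^{-1/2}\le|s|\le L$, estimate (8) and the decay of $\hat g$ give $|\varphi|+|\hat g|\le C|s|^{-4}$. Esseen's smoothing inequality [F, XVI.3] now yields
$$\sup_x\Big|\mathbb P(\tilde X\le x)-\int_{-\infty}^xg\Big|\le\frac1\pi\int_{-L}^L\frac{|\varphi-\hat g|}{|s|}\,ds+\frac{24\|g\|_\infty}{\pi L}\le C\varepsilon^{3/2}.\tag{10}$$

**Step 5: normalizing the variance.** By (9), $\mathbb E\tilde X^2=\mathbb ET^2-v=\mu(1+\gamma)^2$ for some $\gamma=O(\varepsilon)$. Hence
$$\Delta=\sup_x\big|\mathbb P(\tilde X\le(1+\gamma)x)-\mathbb P(\zeta\le x)\big|.$$
By (10) and Taylor's formula, the difference inside the absolute value equals
$$\gamma\,xp(x)+\theta\int_{-\infty}^xq-\frac v2\,p'(x)+O(\varepsilon^{3/2}),\tag{11}$$
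uniformly in $x$.

The three bounded functions $xp(x)$, $\int_{-\infty}^xq$ and $p'(x)$ are linearly independent. Indeed, their derivatives are $p$ times the linearly independent polynomials
$$1-4x^4,\qquad x^6-\mathbb E\zeta^6,\qquad 16x^6-12x^2.$$
So the main term in (11) has supremum norm comparable to $|\gamma|+\theta+v$. This quantity lies between $v$ and $C\varepsilon$. $\blacksquare$

## 5. The susceptibility of a free box

Theorem 2 involves the maximal susceptibility $\chi$, while our lower bound on $Q$ will involve the average $\bar\chi$. The next lemma compares them. At $\beta_c$, the estimate $\bar\chi_n\asymp n^2$ was proved in [CJN3] under the assumption $G(x)\asymp\|x\|^{2-d}$. We give a reflection argument in the same spirit that is uniform in $\beta$.

**Lemma 5.** Let $d\ge4$. Uniformly in $n\ge1$ and $\beta\le\beta_c$,
$$\bar\chi_n\asymp\chi_n\asymp\Sigma_{2n}\le Cn^2.$$
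If $d\ge5$, then also $\chi_n\asymp1/\rho$.

**Proof.** We always have $1\le\bar\chi_n\le\chi_n\le\Sigma_{2n}$. If $\beta\le\beta_c/2$, or if $n$ is bounded, then $\Sigma_{2n}$ is bounded and the first assertion is immediate. So assume that $\beta\ge\beta_c/2$ and $n$ is large. Taking $\ell=1$ in (F5) gives $\Sigma_{2n}\le Cn^2$. It remains to prove $\bar\chi_n\ge c\Sigma_{2n}$.

Average (F4) over $\|x\|\le\|y\|/d$ and apply (F5). This gives
$$G(y)\le C\,\Sigma_{\|y\|}\|y\|^{-d}\le C\,\Sigma_\ell\,\ell^{-2}\|y\|^{2-d}\qquad(\|y\|\ge\ell\ge1).\tag{12}$$

Write $G_B$ for the two-point function of a rectangular box $B$ with free boundary conditions. Suppose that $B$ is symmetric under the reflection $x\mapsto\bar x$ in a hyperplane $\{x_i=r\}$, where $r\in\mathbb Z$. Let $B^+$ be the part of $B$ strictly on one side of this hyperplane.

Given the spins on the hyperplane, the two halves are independent mirror-image Ising models with external fields. So for $x,y\in B^+$, the difference $G_B(x,y)-G_B(x,\bar y)$ is the expected conditional covariance of $\sigma_x$ and $\sigma_y$. By (F2), it is at most $G_{B^+}(x,y)$. Hence
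$$G_B(x,y)-G_{B^+}(x,y)\le G_B(x,\bar y)\le G(\bar y-x).\tag{13}$$

Let $k=\lfloor n/2\rfloor$ and $r_j=k(1-(-2)^{j+1})/3$ for $j\ge0$. Thus $(r_j)=(k,-k,3k,-5k,\dots)$, and $|r_j|\ge k\max(1,2^{j-1})$. Let $I_j$ be the set of integers strictly between $r_j$ and $r_{j+1}$. Then $I_{j+1}$ is symmetric about $r_j$, and $I_j$ is one of its two open halves. Moreover, $I_0^d=\Lambda_{k-1}$ and $I_j\uparrow\mathbb Z$.

Fix $1\le\ell<k$ and $y\in\Lambda_\ell$. Pass from $I_j^d$ to $I_{j+1}^d$ one coordinate at a time, applying (13) with $x=0$. In each of these $d$ steps, $\|\bar y\|\ge|r_j|$. Summing over $j$ and using (12),
$$G(y)-G_{\Lambda_{k-1}}(0,y)\le C\,\Sigma_\ell\,\ell^{-2}\sum_j|r_j|^{2-d}\le C\,\Sigma_\ell\,\ell^{-2}k^{2-d}.$$
Now take $\ell=\lfloor\delta n\rfloor$ with $\delta=\delta(d)>0$ small. Summing over $y$ and using (F5),
$$\sum_{y\in\Lambda_\ell}G_{\Lambda_{k-1}}(0,y)\ge\Sigma_\ell\big(1-C(\ell/k)^{d-2}\big)\ge\tfrac12\Sigma_\ell\ge c\,\Sigma_{2n}.$$
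For each $x\in\Lambda_k$ we have $x+\Lambda_{k-1}\subseteq\Lambda_n$. Griffiths' inequality therefore gives $\langle\sigma_xY_n\rangle\ge c\Sigma_{2n}$ for all these $x$. They form a positive fraction of $\Lambda_n$, so $\bar\chi_n\ge c\Sigma_{2n}$.

Finally let $d\ge5$. The bound $\chi_n\le Cn^2$ and (F6) give $\chi_n\le C/\rho$. By (F7), $\chi_n(\beta_c)\ge c\Sigma_{2n}(\beta_c)\ge cn^2$. Summing (F3) shows that the Lipschitz function $\beta\mapsto\chi_n(\beta)$ satisfies $\chi_n'\le2d\chi_n^2$ almost everywhere. Hence
$$\frac1{\chi_n(\beta)}\le\frac1{\chi_n(\beta_c)}+2d(\beta_c-\beta)\le C\rho.\qquad\blacksquare$$

## 6. Proofs of Theorems 1 and 3

We bound $Q$ from below by showing that a small fourth cumulant would force a large magnetization in a real field. For any finite ferromagnet and any $h>0$,
$$\langle Y\rangle_h=\sum_j\frac{2h}{\alpha_j^2+h^2}\ge2hS_1-2h^3S_2=\lambda h-4Qh^3.$$
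Define $h_0>0$ by
$$h_0^2=\frac{\lambda}{8Q}=\frac{S_1}{2S_2}.$$
Then
$$\tfrac12\bar\chi\,h_0\le\frac{\langle Y\rangle_{h_0}}N,\qquad \alpha_1\le\sqrt2\,h_0,\tag{14}$$
and
$$\varepsilon=\frac{\sqrt8\,h_0}{\alpha_1^2\sqrt\lambda},\qquad v=\frac1{h_0\sqrt{8\lambda}}.\tag{15}$$

For the box $\Lambda_n$ with $d\ge4$ and $\beta\le\beta_c$, Griffiths' inequality bounds $\langle Y\rangle_h/N$ by the infinite-volume magnetization at $(\beta_c,h)$. So (14) and (F8) give
$$\bar\chi_n\,h_0^{2/3}\le C\log^a(e+1/h_0).\tag{16}$$

**Proof of Theorem 1.** Here $a=0$. Theorem 2, (14), (16) and Lemma 5 give
$$c\rho^{3/2}\le\alpha_{1,n}\le\sqrt2\,h_0\le C\rho^{3/2}.$$
Thus $\alpha_{1,n}\asymp h_0\asymp\rho^{3/2}$. Lemma 5 also gives $\lambda\asymp n^d/\rho$. By (15),
$$\varepsilon\asymp v\asymp\frac{n^{-d/2}}{\rho}\le n^{-(d-4)/2}.$$
The last quantity tends to $0$ and does not depend on $\beta$. Proposition 4 therefore gives $\Delta_n\asymp n^{-d/2}/\rho$ for $n\ge n_0(d)$.

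For the cumulants, apply Jensen's inequality with the weights $\alpha_j^{-2}/S_1$, and use $\alpha_j\ge\alpha_1$. This gives
$$S_1(2h_0^2)^{-(k-1)}=S_1(S_2/S_1)^{k-1}\le S_k\le S_1\,\alpha_1^{-2(k-1)}.$$
Both bounds have order $n^d\rho^{-(3k-2)}$, and (5) completes the proof. $\blacksquare$

**Proof of Theorem 3.**

(a) Since $Y\le N$, (14) gives $h_0\le2/\bar\chi$. By (15) and Theorem 2,
$$\varepsilon\le18\sqrt8\;\Pi\,\chi^3\,\bar\chi^{-3/2}N^{-1/2},\qquad v\ge(32N)^{-1/2}.\tag{17}$$
The upper bound in Proposition 4 gives the claim.

(b) By (F6), $1\le\bar\chi_n\le\chi_n\le\Sigma_\infty<\infty$. So (17) and $v\le\varepsilon/4$ give $\varepsilon\asymp v\asymp n^{-d/2}$. Now apply both bounds of Proposition 4.

(c) By (14), Theorem 2 and Lemma 5, $h_0\ge cn^{-3}$. Then (16) and Lemma 5 give $h_0\le C\chi_n^{-3/2}(\log n)^{3a/2}$. By (15) and Theorem 2,
$$\varepsilon\le C\,\chi_n\,n^{-2}(\log n)^{3a/2}.$$
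Moreover $\chi_n\le C(\log n)/(n^{-2}+\beta_c-\beta)$. This follows from Lemma 5 when $\beta_c-\beta\le n^{-2}$, and from (F6) otherwise. Proposition 4 gives the claim with $A=1+3a/2$. $\blacksquare$
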